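\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\lhp}{\mathbf{P}}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title[Short proofs for a stochastic-Lagrangian particle system]{Short
proofs for the Iyer--Mattingly particle system for the Navier-Stokes
equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer and Mattingly approximated the Navier-Stokes equations by $N$
interacting stochastic flows. Their three theorems say that the system
has global solutions for $C^{1,\alpha}$ data in two dimensions, that it
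converges to Navier-Stokes as $N\to\infty$, and that in two dimensions
it does not come to rest as $t\to\infty$. We give short, self-contained
proofs of all three. Global existence comes from one Picard iteration on
an arbitrary time interval, with no local theory and no continuation
argument. The other two theorems follow from one energy identity, for
which the finite dimensional It\^o formula suffices. The identity also
determines the long time average of the expected enstrophy.
\end{abstract}
\maketitle

\section{Introduction}

Constantin and Iyer \cite{CI} showed that regular solutions of the
Navier-Stokes equations
\begin{equation}\label{eNS}
\partial_t\bar u+(\bar u\cdot\nabla)\bar u-\nu\Delta\bar u+\nabla p=0,
\qquad \nabla\cdot\bar u=0,
\end{equation}
can be recovered by averaging the Weber formula over noisy particle
paths. Iyer and Mattingly \cite{IM} studied the system in which this
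average is taken over only $N$ flows, driven by independent noises. They
proved global existence in two dimensions \cite[Theorem 3.5]{IM}, and
went on to the limits $N\to\infty$ \cite[Theorem 4.1]{IM} and
$t\to\infty$ \cite[Theorem 5.2]{IM}.

Their existence proof, the only one we know for this system, has three
stages: a local existence theorem in H\"older spaces, a lemma allowing
the flows to be restarted, and an a priori estimate of Beale-Kato-Majda
type \cite{BKM}. We replace these by a single step
(Theorem~\ref{tExist}). The point is that the bounds
\[
\|\curl v_t\|_\infty\le M,\qquad
|\curl v_t|_\alpha\le M\exp\bigl(\alpha(e^{cMt}-1)\bigr)
\]
are preserved for all time by the map whose fixed point we seek. On
fields obeying them, this map satisfies a linear Volterra inequality in
$L^2$, so its iterates converge on every time interval. No H\"older
estimate is needed for the Leray-Hodge projection, for the gradient of a
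flow, or for the difference of two flows.

For the two limits, \cite{IM} starts from the SPDE for the inverse flow,
derives an SPDE for each copy of the velocity, and shows that the
pressure has no martingale part. We test against divergence free fields
instead, so that only the forward flow is differentiated in time and no
pressure appears. This works directly with $C^1$ velocities, and yields
an identity for the distance from the particle system to any solution
of~\eqref{eNS}. Choosing the solution with the same data gives
convergence at rate $N^{-1/2}$, in two and three dimensions and under
the hypotheses of \cite{IM} (Theorem~\ref{tN}). Choosing the zero
solution gives, in two dimensions,
\[
\lim_{t\to\infty}\frac1t\int_0^t\E\|\nabla u_s\|_2^2\,ds
=\frac1N\|\nabla u_0\|_2^2 ,
\]
which implies the lower bound of \cite{IM} (Theorem~\ref{tT}).

The tools all have precedents, and what we add is the shorter route
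through them. For $N=1$ the system is the Euler equation in a moving
frame, where global existence is due to Wolibner \cite{W} and H\"older
\cite{H} and the double exponential bound is classical. For that
equation Kato \cite{K} treated an arbitrary time interval by Schauder's
fixed point theorem, and an iteration based on log-Lipschitz estimates
can be found in \cite{MP}. The fixed point map we use is that of
\cite{IM}, and the integration by parts in Lemma~\ref{lStab} is used
there and goes back to Constantin \cite{C}. Short time contractions in
$L^2$ for such maps, with Sobolev data, appear in Pooley and Robinson
\cite{PR} and in Londo\~no and Olivera \cite{LO}. The first computation
in Lemma~\ref{lEnergy} is the one by which Fang and Luo \cite{FL}
reproved the formula of \cite{CI}, with the martingale term kept.
Comparison by an $L^2$ energy estimate is the strategy of \cite{IM}.
Novikov and Shikh Khalil \cite{NSK} used the energy balance and the
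conservation law \eqref{eEnstrophy} to study a resetting scheme. None of
these results is assumed below.

\section{The particle system}\label{sSystem}

In this section we define the system and record some elementary facts
about its flows. Fix $\nu>0$, $\alpha\in(0,1)$ and $d\in\{2,3\}$. We work
on $\T^d=\R^d/\mathbb Z^d$ and start at time $0$. The setting of
\cite{IM}, with period $L$ and initial time $t_0$, reduces to this one
by shifting time and replacing $x,u,\nu$ by $x/L,u/L,\nu/L^2$.

We write $\|\cdot\|_p$ for the $L^p$ norm, $(\cdot,\cdot)$ for the $L^2$
inner product, and
$|h|_\alpha=\sup_{x\ne y}|h(x)-h(y)|/|x-y|^\alpha$. Matrices carry the
Hilbert-Schmidt norm in $L^2$ and the operator norm otherwise. The
transposed Jacobian is $\nabla^*$, and $\lhp$ is the orthogonal
projection of $L^2$ onto divergence free fields. Let $\V_T$ be the space
of divergence free fields in $C([0,T];C^1(\T^d))$.

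Let $W^1,\dots,W^N$ be independent Wiener processes in $\R^d$ with
respect to a complete filtration $\F_t$, and let $f^1,\dots,f^N$ be
$\F_0$-measurable $C^1$ vector fields on $\T^d$. The particle system is
\begin{gather}
\label{eFlow}
X^i_t(a)=a+\int_0^t u_s(X^i_s(a))\,ds+\sqrt{2\nu}\,W^i_t,
\qquad Y^i_t=(X^i_t)^{-1},\\
\label{eWeber}
u_t=\frac1N\sum_{i=1}^N u^i_t,\qquad
u^i_t=\lhp\bigl[(\nabla^*Y^i_t)\,f^i\circ Y^i_t\bigr].
\end{gather}
A \emph{solution} on $[0,T]$ is an adapted process $u$ with paths in
$\V_T$ that satisfies these equations almost surely. This class contains
the solutions considered in \cite{IM}.

Fix any $v\in\V_T$ and a continuous path $W$ with $W_0=0$, and define
$X,Y$ by \eqref{eFlow} with $v,W$ in place of $u,W^i$. Then
$Z=X-\sqrt{2\nu}\,W$ solves the ordinary differential equation
$\dot Z=v_t(Z+\sqrt{2\nu}\,W_t)$. Hence $X_t$ is a $C^1$ diffeomorphism
with periodic displacement, the maps $X,Y,\nabla X,\nabla Y$ are jointly
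continuous, and
\begin{equation}\label{eJac}
\partial_t\nabla X_t=(\nabla v_t\circ X_t)\nabla X_t,
\qquad \det\nabla X_t=1 .
\end{equation}
For fixed $t$, the backward trajectories $B_s=X_s\circ Y_t$ satisfy
$B_0=Y_t$ and
\begin{equation}\label{eBack}
B_s(x)=x-\int_s^t v_r(B_r(x))\,dr-\sqrt{2\nu}\,(W_t-W_s),
\qquad 0\le s\le t .
\end{equation}
Differentiating in $x$ and using Gronwall's lemma, we get
\begin{equation}\label{eLip}
\|\nabla Y_t\|_\infty\le\exp\int_0^t\|\nabla v_s\|_\infty\,ds .
\end{equation}

When $d=2$, put $\curl f=\partial_1f_2-\partial_2f_1$. For $f\in C^1$ we
have the Cauchy formula
\begin{equation}\label{eCauchy}
\curl\lhp\bigl[(\nabla^*Y_t)\,f\circ Y_t\bigr]=(\curl f)\circ Y_t .
\end{equation}
Indeed, the chain rule gives
$\curl[(\nabla^*Y)f\circ Y]=(\det\nabla Y)(\curl f)\circ Y$ for every
smooth map $Y$. By mollification this holds in distributions for
$Y\in C^1$. Finally $\det\nabla Y_t=1$, and $\lhp$ only subtracts a
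gradient.

We construct solutions in Section~\ref{sExist}, and treat the two limits
in Sections~\ref{sN} and~\ref{sT}.

\section{Global existence in two dimensions}\label{sExist}

In this section we argue path by path. For $v\in\V_T$, let $\Phi^i(v)$
be the field $u^i$ of \eqref{eWeber} computed from the flow with drift
$v$ and noise $W^i$. It belongs to $C([0,T];L^2)$. With
$\Phi=\frac1N\sum_i\Phi^i$, the particle system reads $u=\Phi(u)$. We
need two lemmas.

\begin{lemma}\label{lStab}
Let $v,\tilde v\in\V_T$. Suppose that $\int_0^T\|\nabla v_s\|_\infty ds$
and $\int_0^T\|\nabla\tilde v_s\|_\infty ds$ are at most $G$, and that
$\|\nabla f^i\|_\infty\le M$ for all $i$. Then for $t\le T$,
\[
\|\Phi(v)_t-\Phi(\tilde v)_t\|_2
\le 2Me^{2G}\int_0^t\|v_s-\tilde v_s\|_2\,ds .
\]
\end{lemma}

\begin{proof}
It suffices to treat one $\Phi^i$. Fix $t$, drop the indices $i$ and $t$
from $f$ and $Y$, and mark with a tilde the objects built from
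$\tilde v$. The noise cancels when we subtract the two versions of
\eqref{eBack}. As $\tilde B_r$ preserves volume,
\[
\|B_s-\tilde B_s\|_2\le\int_s^t\Bigl(
\|\nabla v_r\|_\infty\|B_r-\tilde B_r\|_2+\|v_r-\tilde v_r\|_2\Bigr)dr .
\]
By Gronwall's lemma the periodic field $D=Y-\tilde Y$ satisfies
$\|D\|_2\le e^G\int_0^t\|v_r-\tilde v_r\|_2\,dr$. The product rule gives
\begin{multline*}
(\nabla^*Y)f\circ Y-(\nabla^*\tilde Y)f\circ\tilde Y\\
=(\nabla^*Y)(f\circ Y-f\circ\tilde Y)-\nabla^*(f\circ\tilde Y)\,D
+\nabla\bigl(D\cdot(f\circ\tilde Y)\bigr).
\end{multline*}
By \eqref{eLip}, each of the first two terms on the right is at most
$Me^G|D|$ pointwise. The projection $\lhp$ annihilates the third and
does not increase $L^2$ norms.
\end{proof}

\begin{lemma}\label{lLog}
There is $c=c(\alpha)>0$ with the following property. Let $g\ge0$, and
let $v\in L^2(\T^2)$ be divergence free with $\|\curl v\|_\infty\le M$
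and $|\curl v|_\alpha\le Me^{\alpha g}$. Then $v\in C^{1,\alpha}$ and
\[
\|\nabla v\|_\infty\le cM(1+g),\qquad
|\nabla v|_\alpha\le cMe^{\alpha g}.
\]
\end{lemma}

These are the classical logarithmic and Schauder estimates. Both are
proved in Appendix~\ref{aLog}.

\begin{theorem}\label{tExist}
Let $d=2$, and let $f^1,\dots,f^N$ be $\F_0$-measurable and almost
surely bounded in $C^{1,\alpha}$. Then \eqref{eFlow}--\eqref{eWeber} has
a unique solution on $[0,\infty)$.

More precisely, let $M$ bound $\|f^i\|_\infty$, $\|\nabla f^i\|_\infty$,
$\|\curl f^i\|_\infty$ and $|\curl f^i|_\alpha$ for all $i$, and put
$g(t)=e^{cMt}-1$. Then almost surely, for all $t$ and $i$,
\begin{equation}\label{eBounds}
\|u^i_t\|_2\le Me^{g(t)},\qquad
\|\nabla u^i_t\|_\infty\le cMe^{cMt},\qquad
|\nabla u^i_t|_\alpha\le cMe^{\alpha g(t)} .
\end{equation}
Thus $u^i$ and $u$ are bounded in $C^{1,\alpha}$ on bounded time
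intervals, uniformly in $N$ and $\nu$. They are continuous in time with
values in $C^{1,\beta}$ for every $\beta<\alpha$.
\end{theorem}

\begin{proof}
Fix any $T>0$, and note that $g(0)=0$ and $g'=cM(1+g)$. Let $\U$ be the
set of divergence free $v\in C([0,T];L^2)$ such that
\[
\|\curl v_t\|_\infty\le M\quad\text{and}\quad
|\curl v_t|_\alpha\le Me^{\alpha g(t)}\qquad\text{for all }t\le T .
\]
It is convex, contains $0$, and is closed in $C([0,T];L^2)$ by the
Arzel\`a-Ascoli theorem. By Lemma~\ref{lLog}, each $v\in\U$ is bounded
in $C^{1,\alpha}$. Being continuous in $L^2$, it is then continuous in
$C^{1,\beta}$ for $\beta<\alpha$, by compact embedding. In particular
$\U\subset\V_T$.

Let $v\in\U$. Lemma~\ref{lLog} says that
$\|\nabla v_t\|_\infty\le g'(t)$, so \eqref{eLip} gives
$\|\nabla Y^i_t\|_\infty\le e^{g(t)}$. By \eqref{eCauchy} we have
$\curl\Phi^i(v)_t=(\curl f^i)\circ Y^i_t$. This function is bounded by
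$M$ and has H\"older seminorm at most $Me^{\alpha g(t)}$. Hence every
$\Phi^i$ maps $\U$ into $\U$, and by convexity so does $\Phi$.

Now set $v^{(0)}=0$ and $v^{(n+1)}=\Phi(v^{(n)})$. Lemma~\ref{lStab}
applies on $\U$ with $G=g(T)$. Writing $K=2Me^{2g(T)}$ and using
$\|v^{(1)}_t\|_2\le M$, we obtain by induction
\[
\|v^{(n+1)}_t-v^{(n)}_t\|_2\le M\frac{(Kt)^n}{n!}.
\]
The iterates therefore converge to some $u\in\U$, and $u=\Phi(u)$ by
Lemma~\ref{lStab}. Each iterate is adapted, because $Y^i_t$ and
$\nabla Y^i_t$ are found by solving differential equations that involve
the drift and noise only up to time $t$. So $u$ is adapted.

Two solutions on a common interval coincide, by Lemma~\ref{lStab} (with
$G$ depending on the path) and Gronwall's lemma. In particular the
solutions for different $T$ agree. The remaining assertions follow from
$u^i=\Phi^i(u)\in\U$, Lemma~\ref{lLog} and
$\|\nabla Y^i_t\|_\infty\le e^{g(t)}$.
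\end{proof}

\begin{remark*}
Continuity in time can fail for $\beta=\alpha$, so the continuity stated
in \cite[Proposition 3.1]{IM} must be read in a weaker topology, as
above. Take $N=1$ and $f=(\varphi(x_2),0)$, with
$\varphi'(y)=|y|^\alpha$ near $0$. The solution is
$u_t(x)=f(x-\sqrt{2\nu}\,W_t)$. Comparing the points $0$ and $h$ shows
that $|\varphi'(\cdot-h)-\varphi'|_\alpha\ge2$ for all small $h\neq0$.
\end{remark*}

\section{The limit $N\to\infty$}\label{sN}

From now on all the $f^i$ equal one deterministic, divergence free field
$u_0$. By a solution of \eqref{eNS} on $[0,T]$ we mean a deterministic,
divergence free $\bar u$, bounded in $H^1$, such that
\begin{equation}\label{eWeakNS}
(\bar u_t,\phi)=(\bar u_0,\phi)+\int_0^t
\bigl(\bar u_s,(\bar u_s\cdot\nabla)\phi+\nu\Delta\phi\bigr)\,ds
\end{equation}
for all $t\le T$ and all smooth divergence free $\phi$.

\begin{theorem}\label{tN}
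Let $d\in\{2,3\}$. Let $u$ solve \eqref{eFlow}--\eqref{eWeber} and
$\bar u$ solve \eqref{eNS} on $[0,T]$, both with data $u_0$. Suppose
that $\|\nabla\bar u_t\|_2\le U$ and, almost surely,
$\|\nabla u^i_t\|_2\le U$ for all $i$ and $t\le T$. Then, with an
absolute constant $C$,
\[
\E\|u_t-\bar u_t\|_2^2\le\frac{2\nu U^2t}{N}
\exp\Bigl(\frac{CU^4t}{\nu^3}\Bigr),\qquad t\le T .
\]
In particular, if one $U$ serves for all $N$, then
$\sup_{t\le T}\E\|u_t-\bar u_t\|_2=O(N^{-1/2})$.
\end{theorem}

In two dimensions with $u_0\in C^{1,\alpha}$, the hypotheses hold for
all $T$ and $N$ with $U=\|\nabla u_0\|_2$. For $\bar u$ this is the
classical global existence theorem with nonincreasing enstrophy
\cite{CF}. For $u^i$, recall that $\|\nabla w\|_2=\|\curl w\|_2$ when
$w$ is divergence free. Since $Y^i_t$ preserves area, \eqref{eCauchy}
gives
\begin{equation}\label{eEnstrophy}
\|\nabla u^i_t\|_2=\|\nabla u_0\|_2\qquad(d=2).
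\end{equation}

Theorem~\ref{tN} and the result of the next section both come from the
following identity.

\begin{lemma}\label{lEnergy}
Let $u$ solve \eqref{eFlow}--\eqref{eWeber} on $[0,T]$, with all
$\|\nabla u^i_t\|_2$ bounded by a deterministic constant. Let $\bar u$
solve \eqref{eNS} with any initial data, and put $v=u-\bar u$. Then the
spatial means of $u$ and $\bar u$ are constant in time, and
\begin{multline}\label{eEnergy}
\E\|v_t\|_2^2=\|v_0\|_2^2+2\,\E\int_0^t\Bigl[
\frac{\nu}{N^2}\sum_{i=1}^N\|\nabla u^i_s\|_2^2\\
-\nu\|\nabla v_s\|_2^2
-\bigl(v_s,(v_s\cdot\nabla)\bar u_s\bigr)\Bigr]ds .
\end{multline}
\end{lemma}

\begin{proof}
If $\psi\in L^2$ is divergence free, we may drop $\lhp$ when pairing
$u^i_t$ with $\psi$. The change of variables $x=X^i_t(a)$ then gives
\begin{equation}\label{eDual}
(u^i_t,\psi)=\bigl(u_0,(\nabla X^i_t)^{-1}\psi\circ X^i_t\bigr).
\end{equation}
Let $\phi$ be smooth and divergence free. By \eqref{eJac} and It\^o's
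formula, at each fixed $a$,
\[
d\bigl[(\nabla X^i_t)^{-1}\phi(X^i_t)\bigr]
=(\nabla X^i_t)^{-1}\Bigl[\psi_t(X^i_t)\,dt
+\sqrt{2\nu}\sum_{j=1}^d\partial_j\phi(X^i_t)\,dW^{i,j}_t\Bigr],
\]
where $\psi=(u\cdot\nabla)\phi-(\phi\cdot\nabla)u+\nu\Delta\phi$. The
first two terms of $\psi$ form the divergence of the antisymmetric
matrix $\phi\otimes u-u\otimes\phi$, so $\psi$ is divergence free. So is
$\partial_j\phi$. Pair the last display with $u_0$ and apply
\eqref{eDual} to each term. The stochastic Fubini theorem allows this,
because the integrands are adapted and continuous in $(t,a)$, hence
bounded after stopping. Averaging over $i$ and using
$(u,(\phi\cdot\nabla)u)=0$, we find
\begin{equation}\label{eWeak}
d(u,\phi)=\bigl(u,(u\cdot\nabla)\phi+\nu\Delta\phi\bigr)\,dt
+\frac{\sqrt{2\nu}}{N}\sum_{i,j}(u^i,\partial_j\phi)\,dW^{i,j}.
\end{equation}

Taking $\phi$ constant in \eqref{eWeakNS} and \eqref{eWeak} shows that
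the means are conserved. Thus $u$ and $\bar u$ are bounded in
$H^1\subset L^4$, and
$F=u\otimes u-\bar u\otimes\bar u-\nu\nabla v$ is bounded in $L^2$, by
deterministic constants. Subtracting \eqref{eWeakNS} from \eqref{eWeak},
\[
d(v,\phi)=(F,\nabla\phi)\,dt
-\frac{\sqrt{2\nu}}{N}\sum_{i,j}(\partial_ju^i,\phi)\,dW^{i,j}.
\]
Apply It\^o's formula to $(v,\phi)^2$, and sum over a real orthonormal
basis of the divergence free trigonometric polynomials of degree at most
$n$. The stochastic integrals have bounded integrands, and the $W^{i,j}$
are independent. If $\Pi_n$ denotes Fourier truncation at degree $n$, we
get
\[
\E\|\Pi_nv_t\|_2^2=\|\Pi_nv_0\|_2^2+2\,\E\int_0^t\Bigl[
(F,\nabla\Pi_nv)+\frac{\nu}{N^2}\sum_i\|\nabla\Pi_nu^i\|_2^2\Bigr]ds .
\]
Let $n\to\infty$ by dominated convergence. This gives \eqref{eEnergy},
since $(v,(u\cdot\nabla)v)=0$ implies
\[
(u\otimes u-\bar u\otimes\bar u,\nabla v)
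=\bigl(\bar u,(v\cdot\nabla)v\bigr)
=-\bigl(v,(v\cdot\nabla)\bar u\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tN}]
Here $v_0=0$, so $v_t$ has mean zero and the Sobolev inequality
$\|v\|_6\le C\|\nabla v\|_2$ applies. By the inequalities of H\"older
and Young,
\[
\bigl|\bigl(v,(v\cdot\nabla)\bar u\bigr)\bigr|
\le U\|v\|_4^2\le U\|v\|_2^{1/2}\|v\|_6^{3/2}
\le\nu\|\nabla v\|_2^2+\frac{CU^4}{\nu^3}\|v\|_2^2 .
\]
After renaming $C$, identity \eqref{eEnergy} yields
\[
\E\|v_t\|_2^2\le\frac{2\nu U^2t}{N}
+\frac{CU^4}{\nu^3}\int_0^t\E\|v_s\|_2^2\,ds ,
\]
and the theorem follows from Gronwall's lemma.
\end{proof}

If $\bar u$ is Lipschitz, one may bound the trilinear term by
$\|\nabla\bar u\|_\infty\|v\|_2^2$ instead. The exponential factor then
becomes $\exp(2\int_0^t\|\nabla\bar u_s\|_\infty ds)$, with no negative
power of $\nu$.

\section{The limit $t\to\infty$}\label{sT}

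In this section $N$ is fixed and $d=2$. We compare the particle system
with the fluid at rest.

\begin{theorem}\label{tT}
Let $u_0\in C^{1,\alpha}(\T^2)$ be divergence free with mean zero, and
let $u$ be the global solution of \eqref{eFlow}--\eqref{eWeber}. Then
for every $t>0$,
\begin{equation}\label{eAverage}
\Bigl|\frac1t\int_0^t\E\|\nabla u_s\|_2^2\,ds
-\frac1N\|\nabla u_0\|_2^2\Bigr|
\le\frac{\|\nabla u_0\|_2^2}{8\pi^2\nu t}.
\end{equation}
Consequently
\begin{equation}\label{eLimsup}
\limsup_{t\to\infty}\E\|\nabla u_t\|_2^2
\ge\frac1N\|\nabla u_0\|_2^2\ge\frac{4\pi^2}{N}\|u_0\|_2^2 .
\end{equation}
\end{theorem}

For period $L$ the last constant is $4\pi^2/(NL^2)$, so this contains
the bound of \cite[Theorem 5.2]{IM}, where the constant is $1/(NL^2)$.

\begin{proof}
Take $\bar u=0$ in Lemma~\ref{lEnergy} and use \eqref{eEnstrophy}:
\[
\int_0^t\E\|\nabla u_s\|_2^2\,ds-\frac tN\|\nabla u_0\|_2^2
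=\frac{\|u_0\|_2^2-\E\|u_t\|_2^2}{2\nu}.
\]
For every $s\ge0$ the field $u_s$ has mean zero, so Poincar\'e's
inequality and \eqref{eEnstrophy} give
$2\pi\|u_s\|_2\le\|\nabla u_s\|_2\le\|\nabla u_0\|_2$. Both terms in the
numerator therefore lie in $[0,\|\nabla u_0\|_2^2/(4\pi^2)]$, which
proves \eqref{eAverage}. The upper limit of a function is at least the
limit of its time averages, and \eqref{eLimsup} follows.
\end{proof}

\begin{remark*}
The argument in \cite{IM} uses conservation of $\|u^i_t\|_2$ where we
use \eqref{eEnstrophy}. That quantity is not conserved in general. For
example, let $N=2$, $u_0=(\sin2\pi x_2,0)$ and
$h^i=\sqrt{2\nu}\,W^{i,2}$. The solution is
\[
u^i_t=\bigl(\sin2\pi(x_2-h^i_t),\,m^i_t\bigr),\qquad
m^1_t=-m^2_t=\frac\pi2\int_0^t\sin2\pi(h^1_s-h^2_s)\,ds,
\]
so $\|u^i_t\|_2^2=\|u_0\|_2^2+(m^i_t)^2$. Iyer and Mattingly present
their lower bound for two dimensional flows, and comment that their
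argument would extend to global solutions in three dimensions. That
comment depends on the same conservation law, and we make no claim
about it.
\end{remark*}

\appendix
\section{Bounds on the velocity gradient}\label{aLog}

We use the standard heat kernel argument.

\begin{proof}[Proof of Lemma \ref{lLog}]
Let $\omega=\curl v$ and $\nabla^\perp=(-\partial_2,\partial_1)$, so
that $\Delta v=\nabla^\perp\omega$. Let $H_s$ be the heat kernel on
$\R^2$, and put $A_s=(\nabla\nabla^\perp H_s)*\omega$. By scaling,
$\int|\nabla^kH_s(y)||y|^\gamma dy=C_{k,\gamma}s^{(\gamma-k)/2}$ for
$\gamma\ge0$. Derivatives of $H_s$ have integral zero, so in the
convolution we may replace $\omega(x-y)$ by $\omega(x-y)-\omega(x)$.
Hence
\[
\|A_s\|_\infty\le\frac{CM}{s},\qquad
\|A_s\|_\infty\le C|\omega|_\alpha s^{\frac\alpha2-1},\qquad
\|\nabla A_s\|_\infty\le C|\omega|_\alpha s^{\frac{\alpha-3}2},
\]
with $C=C(\alpha)$. For $s\ge1$, summing the Fourier series of $A_s$
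also gives $\|A_s\|_\infty\le CMe^{-s}$. Thus $\int_0^\infty A_s\,ds$
converges uniformly, and comparing Fourier coefficients shows that it
equals $-\nabla v$. Splitting the integral at $e^{-2g}$ and $1$,
\begin{align*}
\|\nabla v\|_\infty
&\le CM\Bigl(e^{\alpha g}\int_0^{e^{-2g}}s^{\frac\alpha2-1}ds
+\int_{e^{-2g}}^1\frac{ds}{s}+\int_1^\infty e^{-s}ds\Bigr)\\
&\le CM\Bigl(\frac2\alpha+2g+1\Bigr).
\end{align*}
For $r=|x-y|>0$, splitting at $r^2$ gives
\begin{align*}
|\nabla v(x)-\nabla v(y)|
&\le C|\omega|_\alpha\Bigl(2\int_0^{r^2}s^{\frac\alpha2-1}ds
+r\int_{r^2}^\infty s^{\frac{\alpha-3}2}ds\Bigr)\\
&=C\Bigl(\frac4\alpha+\frac2{1-\alpha}\Bigr)|\omega|_\alpha r^\alpha .
\qedhere
\end{align*}
\end{proof}

\end{document}
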